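\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{crl}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thrm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\fin}{\hfill$\diamond$}

\begin{document}

\title[Boundary intertwiners and unitary representations of $K(E_n)$]
{Boundary intertwiners, compact quotients and\\ bounded unitary representations of $K(E_n)$}
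\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K(E_n)$ be the maximal compact subalgebra of the split real Kac-Moody algebra of type $E_n$. For $n\ge10$ we determine all its unitary representations by bounded operators, of finite or infinite dimension: each of them factors through the image of the spin-$\frac12$ representation. In particular, $\mf{so}(32)$ is the only nonzero compact quotient of $K(E_{10})$, and $\mf{su}(32)$ is the only one of $K(E_{11})$. The same conclusion holds for every finite-dimensional representation which is completely reducible over $K(E_9)$.

The proof regards the tenth generator as a solution of a linear boundary intertwining equation for the affine subalgebra $K(E_9)$. In evaluation modules this equation has nonzero solutions only at the fixed points of the reflection $t\mapsto t^{-1}$. We also show that the kernel of the spin-$\frac12$ representation is generated by one element. As an application, the Bohr compactification of the abstract group $\mathrm{Spin}(E_{10})$ is $\mathrm{Spin}(32)$.
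\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The maximal compact subalgebra}

Consider a symmetrizable Kac-Moody algebra $\mf g$ and its Chevalley involution $\omega$. The fixed points of $\omega$ in the split real form of $\mf g$ make up the \emph{maximal compact subalgebra}. Berman \cite{Be} described it by generators and relations. Its invariant form is negative definite, but outside finite type it is neither a Kac-Moody algebra nor the Lie algebra of a compact group.

In type $E_n$ this algebra is written $K(E_n)$. It is conjectured that $K(E_{10})$ governs the fermions of eleven-dimensional supergravity. This led to the discovery of two finite-dimensional representations, of dimensions $32$ and $320$, called spin-$\frac12$ and spin-$\frac32$ \cite{BHP,DKN}. Hainke, K\"ohl and Levy \cite{HKL} extended the first one to all symmetrizable types and proved that its image is a compact Lie algebra. We denote this image in type $E_n$ by $\mf s_n$. Representations of spin $\frac52$ and $\frac72$ were found by Kleinschmidt and Nicolai \cite{KN} and studied further in \cite{LK1,LK2}.

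\subsection{The unitarity problem}

The spin-$\frac12$ representation is unitary. The invariant form of the spin-$\frac32$ representation is indefinite, so the Fock space built on it has states of negative norm \cite{KN}. Kleinschmidt, Nicolai and Vigan\`o \cite{KNV} found that the quotients of $K(E_{10})$ given by spin $\frac32$ and spin $\frac52$ are non-compact, and stressed the contrast with the definiteness of $K(E_{10})$ itself. These results concern one representation at a time, and they leave the general question open.

\smallskip
\noindent\emph{Does $K(E_{10})$ have a compact quotient other than $\mf{so}(32)$? More generally, what are the unitary representations of $K(E_n)$ in which the generators have bounded spin?}
\smallskip

As far as we know, no upper bound on such quotients has been available for any $n\ge10$. Two facts show where the difficulty lies. First, $K(E_n)$ has many unitary representations with unbounded generators, such as the integrable highest weight modules \cite[Thm.~11.7]{Ka}. Hence positivity alone excludes nothing. Second, the affine algebra $K(E_9)$ has a one-parameter family of quotients isomorphic to the compact form of $E_8$. An answer for $n\ge10$ has to explain why none of them survives.

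\subsection{Summary of present work}

Our main result, Theorem \ref{T:main}, answers both questions. For $n\ge10$, every unitary representation of $K(E_n)$ by bounded operators factors through $\mf s_n$. So does every finite-dimensional representation, unitary or not, whose restriction to $K(E_9)$ is completely reducible.

The method has a parallel in the work of Regelskis and Vlaar \cite{RV} on the reflection equation, which builds on \cite{DeMk}. There a matrix subject to a quadratic equation is found from a linear one. The linear equation says that the matrix intertwines evaluation modules restricted to the subalgebra of an affine Satake diagram, and it is solvable only for special values of the parameters.

We treat the tenth generator $X_9$ of $K(E_{10})$ in a similar way. The algebra $K(E_9)$ is the $q=1$ member of the family in \cite{RV} for the affine diagram of type $E_8^{(1)}$ with no black nodes and no arrows. The relations which are linear in $X_9$ make it the leading component of a $K(E_9)$-intertwiner defined on the basic module. In a completely reducible finite-dimensional module, a certain generating function of this intertwiner has only simple poles. On the other hand, a nonzero $E_8$-weight at an evaluation point other than $\pm1$ would produce a pole of order at least two. Only the points $\pm1$ remain, and this forces one extra relation on $K(E_n)$. Theorem \ref{T:pres} shows that this relation defines $\mf s_n$. A $C^*$-algebra argument removes the assumption of finite dimension.

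Several ingredients have precedents. Finite-dimensional representations of $K(E_9)$ supported at $\pm1$ were studied in \cite{KKLN}. K\"onig \cite{Ko} determined which of them are quotients of the basic module; here the point is to rule out all other evaluation points. Comparing orders of poles is the usual way to derive fusion rules for conformal blocks \cite{TK}. The highest weight argument in Lemma \ref{L:irr} is of the kind used for untwisted current algebras in \cite{JN}. Theorem \ref{T:pres} resembles Coble's theorem on the level two congruence subgroup of the Weyl group of $E_{10}$, see \cite{Al}, although we do not use that result.

\subsection{Outline}

Section \ref{S:alg} introduces the algebras and the spin representation. In Section \ref{S:pres} we find a presentation of $\mf s_n$. Section \ref{S:intw} treats the boundary intertwining equation, first in evaluation modules and then in Hilbert spaces. The main results are stated and proved in Section \ref{S:main}. Section \ref{S:out} contains applications to groups and comments on other diagrams.

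\subsection{Notation}

Lie algebras and modules are complex unless stated otherwise. We write $[n]=\{1,\dots,n\}$, and $\triangle$ denotes the symmetric difference of sets. Definitions and remarks close with $\diamond$.

\section{The algebras $\kk_n$ and the spin representation}\label{S:alg}

\subsection{Kac-Moody algebras of type $E_n$}

Fix $n\ge9$. Take a lattice with orthogonal basis $\ell,\eps_1,\dots,\eps_n$, where $(\ell,\ell)=-1$ and $(\eps_a,\eps_a)=1$. For $I\subseteq[n]$ put $\eps_I=\sum_{a\in I}\eps_a$, and for a three-element subset $T$ put $\al_T=\ell-\eps_T$. The vectors
\[
\al_0=\al_{\{1,2,3\}},\qquad \al_i=\eps_i-\eps_{i+1}\quad(1\le i<n)
\]
are simple roots of type $E_n$. The nodes $1,\dots,n-1$ form a chain, and the node $0$ is attached to the node $3$.

Let $\mf g_n=\langle e_i,f_i,h_i\rangle$ be the derived Kac-Moody algebra, so that $\mf g_m\subset\mf g_n$ for $m<n$. Let $\kk_n$ be the fixed-point subalgebra of the involution $\omega$ with $\omega(e_i)=-f_i$. By \cite{Be}, see also \cite[Thm.~1.8]{HKL}, it has generators $X_i=e_i-f_i$ and defining relations
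\begin{equation}\label{Berman}
\begin{aligned}
{}[X_i,[X_i,X_j]]&=-X_j&&\text{if $i$ and $j$ are adjacent},\\
[X_i,X_j]&=0&&\text{otherwise}.
\end{aligned}
\end{equation}
In particular $\kk_n$ is perfect. The real Lie algebra generated by the $X_i$ is $K(E_n)$. We write $x\mapsto x^*$ for the antilinear map of $\kk_n$ which equals $-1$ on $K(E_n)$.

\begin{defn}
A representation of $\kk_n$ on a Hilbert space is \emph{bounded unitary} if each $X_i$ acts by a bounded skew-adjoint operator. \fin
\end{defn}

For a real root $\be$ choose a root vector $e_\be$ such that, with $f_\be=-\omega(e_\be)$, the bracket $[e_\be,f_\be]$ is the coroot $h_\be$. Put $X_\be=e_\be-f_\be$. This element is determined up to sign, and $X_{-\be}=\pm X_\be$. The operator $\ad X_\be$ is locally finite. The automorphism $r_\be=\exp(\frac\pi2\ad X_\be)$ is the standard lift of the reflection $s_\be$, and it preserves every ideal of $\kk_n$. No root has norm greater than $2$, so for real roots $\be,\be'$ we have
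\begin{equation}\label{real}
r_\be(X_{\be'})=\pm X_{s_\be\be'},\qquad
[X_\be,X_{\be'}]=\begin{cases}0&\text{if }(\be,\be')=0,\\ \pm X_{s_\be\be'}&\text{if }(\be,\be')=\pm1.\end{cases}
\end{equation}

The Weyl group contains all permutations of the $\eps_a$. Hence $\al_T$ and $\eps_a-\eps_b$ are real roots. We abbreviate the associated objects to $X_T$, $r_T$, $s_T$ and $X_{ab}$, $r_{ab}$. By \eqref{real}, $X_{ab}=\pm[X_{\{a,x,y\}},X_{\{b,x,y\}}]$ for distinct $a,b,x,y$. Thus the $X_T$ generate $\kk_n$.

\subsection{The spin representation}

Let $\Cl_n$ be the Clifford algebra with self-adjoint generators $\gamma_1,\dots,\gamma_n$ satisfying $\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}$. For $I\subseteq[n]$, let $\Gamma_I$ be the product of the $\gamma_a$ with $a\in I$ in increasing order. The assignments
\[
\sigma(X_0)=\tfrac12\gamma_1\gamma_2\gamma_3,\qquad \sigma(X_i)=\tfrac12\gamma_i\gamma_{i+1}\quad(1\le i<n)
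\]
respect \eqref{Berman}. They define the spin-$\frac12$ representation $\sigma:\kk_n\to\Cl_n$, and we set $\mf s_n=\sigma(\kk_n)$. The real form $\sigma(K(E_n))$ is perfect and consists of skew-adjoint elements, so it is compact and semisimple. Its type was computed in \cite[Appendix]{HKL}. For $n=10,11,12,13$ it is $\mf{so}(32)$, $\mf{su}(32)$, $\mf{sp}(32)$ and $\mf{sp}(32)\oplus\mf{sp}(32)$, respectively.

\subsection{The affine subalgebra}

The nodes $0,\dots,7$ give the simple Lie algebra $\mf e$ of type $E_8$, with Cartan subalgebra $\mf h$ and highest root $\theta=3\ell-2\eps_8-\eps_{[7]}$. The node $8$ is the affine node: $\al_8=\delta-\theta$, where $\delta=3\ell-\eps_{[9]}$. Let $\mf e=\kk_8\oplus\mf p$ be the decomposition under $\omega$. Then $\kk_8\cong\mf{so}_{16}$, the space $\mf p$ is an irreducible $\kk_8$-module containing $\mf h$, and $[\mf p,\mf p]=\kk_8$.

We have $\mf g_9=\mf e[t,t^{-1}]\oplus\C c$, with $\omega(xt^m)=\omega(x)t^{-m}$ and $\omega(c)=-c$. Writing $u=t+t^{-1}$ and $y=t-t^{-1}$, we obtain
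\begin{equation}\label{loop}
\kk_9=\{x\in\mf e[t,t^{-1}] : x(t^{-1})=\omega(x(t))\}
=\kk_8\otimes\C[u]\ \oplus\ \mf p\otimes y\C[u].
\end{equation}
This algebra is spanned by the elements
\[
X_{\be,m}=e_\be t^m-f_\be t^{-m},\qquad G_m(h)=h\,(t^{-m}-t^m),
\]
where $\be$ is a root of $\mf e$, $h\in\mf h$ and $m\in\Z$. Note that $X_8=\pm X_{\theta,-1}$.

Evaluation at $t=a$ maps $\kk_9$ onto $\mf e$ if $a\ne\pm1$, and onto $\kk_8$ if $a=\pm1$. The loops vanishing at both $1$ and $-1$ form the ideal
\[
J=\kk_8\otimes y^2\C[u]\ \oplus\ \mf p\otimes y\C[u],\qquad \kk_9/J\cong\kk_8\oplus\kk_8 .
\]

\begin{lemma}\label{L:J}
We have $[\kk_8,J]=J$ and $[X_8,X_\theta]\in J$. The subalgebra generated by $\kk_8$ and all $G_m(h)$ contains $J$.
\end{lemma}

\begin{proof}
As a $\kk_8$-module, $J$ is a sum of copies of $\kk_8$ and $\mf p$, which gives the first claim. At $t=\pm1$ the loops $X_{\theta,-1}$ and $X_{\theta,0}$ are proportional, which gives the second. The $G_m(h)$ span $\mf h\otimes y\C[u]$. Under $\kk_8$ this space generates $\mf p\otimes y\C[u]$, whose brackets span $\kk_8\otimes y^2\C[u]$.
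\end{proof}

Since \eqref{loop} is a perfect equivariant map algebra, the classification of Neher, Savage and Senesi applies to it.

\begin{thrm}[\cite{NSS}]\label{T:NSS}
Every irreducible finite-dimensional $\kk_9$-module is a tensor product of evaluation modules. Hence $\kk_9$ acts on any completely reducible finite-dimensional module through evaluation at $1$, at $-1$ and at the points of a finite set $P\subset\C^\times\setminus\{\pm1\}$ with $P\cap P^{-1}=\emptyset$.
\end{thrm}

\section{A presentation of the spin quotient}\label{S:pres}

\subsection{Admissible sets}

We attach a real root to each Clifford monomial in $\mf s_n$. The roots we use are the de Jonqui\`eres classes of Cremona theory.

\begin{defn}
A subset $I\subseteq[n]$ is \emph{admissible} if $|I|\equiv2\pmod4$, or if $|I|\equiv3\pmod4$ and $I\ne[n]$. The \emph{pivots} of $I$ are the elements of $I$ when $|I|$ is even, and the elements of $[n]\setminus I$ when $|I|$ is odd. For a pivot $a$, write $|I\setminus\{a\}|=2d+1$ and put
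\[
\be(I,a)=d\ell-(d-1)\eps_a-\eps_{I\setminus\{a\}}. \tag*{$\diamond$}
\]
\end{defn}

For example, $\be(\{a,b\},a)=\eps_a-\eps_b$, $\be(T,a)=\al_T$ and $\be([7],8)=\theta$.

\begin{lemma}\label{L:pivot}
Let $a$ be a pivot of an admissible set $I$.
\begin{enumerate}
\item For $T=\{a,x,y\}$ we have $(\be(I,a),\al_T)=|I\cap\{x,y\}|-1$. If this number is nonzero, then $I\triangle T$ is admissible with pivot $a$, and $s_T\be(I,a)=\be(I\triangle T,a)$.
\item The vector $\be(I,a)$ is a real root, and $\sigma(X_{\be(I,a)})=\pm\frac12\Gamma_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inner product in (i) is $-d+(d-1)+|I\cap\{x,y\}|$. If it is nonzero, then $s_T$ either adds both $x,y$ to $I\setminus\{a\}$ or removes both, and it changes $d$ by $1$ or $-1$ accordingly. Since $a\in I$ exactly when $d$ is even, (i) follows.

For (ii), the cases $d\le1$ follow from the definition of $\sigma$ by permuting the indices. For $d>1$ choose $x,y\in I\setminus\{a\}$ and put $T=\{a,x,y\}$. By (i) and induction on $d$, the vector $\be(I,a)$ is a real root, and \eqref{real} gives
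\[
\sigma(X_{\be(I,a)})=\pm\tfrac14[\Gamma_T,\Gamma_{I\triangle T}].
\]
The left-hand side is conjugate to $\pm\sigma(X_i)$ for some $i$, so it is nonzero. Hence the two monomials anticommute, and the claim follows.
\end{proof}

\subsection{The defining relation}

\begin{thrm}\label{T:pres}
Let $n\ge9$. The kernel of $\sigma$ is the ideal of $\kk_n$ generated by $[X_8,X_\theta]$. The elements $\Gamma_I$ with $I$ admissible form a basis of $\mf s_n$.
\end{thrm}

\begin{proof}
Since $\gamma_8\gamma_9$ commutes with $\Gamma_{[7]}$, the element $[X_8,X_\theta]$ lies in $\ker\sigma$. Let $\bar\kk$ be the quotient of $\kk_n$ by the ideal it generates. We keep the notation $X_\be$ for images in $\bar\kk$. By Lemma \ref{L:pivot}, $\mf s_n$ contains the linearly independent elements $\Gamma_I$ with $I$ admissible. It is therefore enough to span $\bar\kk$ by one element for each admissible set. We use induction on $n$; the induction hypothesis will only be needed for $n\ge13$.

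\smallskip
\emph{Step 1. If $a\ne b$ are pivots of $I$, then in $\bar\kk$}
\begin{equation}\label{pivot}
[X_{ab},X_{\be(I,a)}]=0 .
\end{equation}
We argue by induction on $|I|$. If $|I|=2$, the two entries agree up to sign. If $|I|=3$, the two roots are orthogonal.

Let $|I|\ge6$ be even. Choose $x\in I\setminus\{a,b\}$ and put $T=\{a,b,x\}$. Lemma \ref{L:pivot} gives $X_{\be(I,a)}=\pm[X_T,X_{\be(I\setminus T,a)}]$. Both $a$ and $b$ are pivots of $I\setminus T$, so $X_{ab}$ commutes with both entries of this bracket.

Let $|I|=m\ge7$ be odd. After a permutation we may assume that $I=[m]$, $a=m+1$ and $b=m+2$. Put $v=X_{m+1}$ and $Y=X_{\be([m],m+1)}$. We must show that $[Y,v]=0$. For $m=7$ this is the imposed relation.

Suppose that $m\ge11$. As $m+1<n$, the theorem holds for $\kk_m$ and $\kk_{m+1}$. Thus $\kk_{m+1}$ acts on $\bar\kk$ through $\mf s_{m+1}$. The latter has a basis consisting of images of elements $X_\be$, and these act locally finitely. By the Poincar\'e-Birkhoff-Witt theorem, $v$ generates a finite-dimensional $\mf s_{m+1}$-module. By \eqref{Berman},
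\begin{equation}\label{v}
\mf s_m\,v=0,\qquad (\sigma(X_m)^2+1)\,v=0,
\end{equation}
where the square is taken in the enveloping algebra.

Since $m+1\equiv0\pmod4$, the algebra $\Cl_{m+1}$ is a matrix algebra of size $2p$, where $p=2^{(m-1)/2}\ge32$. The subalgebra $\mf s_{m+1}$ is the $(-1)$-eigenspace of the anti-involution which fixes each $\gamma_a$. Hence it is $\mf{so}_{2p}$ or $\mf{sp}_{2p}$. Its element $\Gamma_{[m]}$ has square $-1$, so its centralizer in $\mf s_{m+1}$ is $\mf{gl}_p$. On the other hand, $\Gamma_{[m]}$ commutes with $\gamma_1,\dots,\gamma_m$ and anticommutes with $\gamma_{m+1}$. The centralizer is therefore $\mf s_m\oplus\C\Gamma_{[m]}$. As $\mf s_m$ is perfect, $\mf s_m=\mf{sl}_p$.

The elements $\Gamma_{[m]}$ and $\gamma_m\gamma_{m+1}$ anticommute and have square $-1$. So there is an $\mf{sl}_2$-triple $(\mathsf e,\mathsf h,\mathsf f)$ in $\mf s_{m+1}$ with
\[
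\sigma(Y)=\tfrac{\sqrt{-1}}2\,\mathsf h,\qquad \sigma(X_m)=\tfrac{\sqrt{-1}}2\,(\mathsf e+\mathsf f),
\]
and $\pm\mathsf h$ is the identity matrix of $\mf{gl}_p$. Write $v=\sum_\mu v_\mu$ with $\mathsf h v_\mu=\mu v_\mu$. Each nonzero $v_\mu$ is invariant under $\mf{sl}_p$, so $\mf{gl}_p$ acts on it by $l$ times the trace, for some $l\in\C$. In both types $\mathrm{diag}(1,1,0,\dots,0)\in\mf{gl}_p$ is a coroot, so $2l\in\Z$. Therefore $\mu=\pm lp\in16\Z$.

The second equation in \eqref{v} reads $((\mathsf e+\mathsf f)^2-4)v=0$. Its components of weights $\mu+4$ and $\mu-4$ are $\mathsf e^2v_\mu=0$ and $\mathsf f^2v_\mu=0$. In a finite-dimensional module, $\mathsf e^2$ is injective on weights $\le-2$ and $\mathsf f^2$ is injective on weights $\ge2$. Hence $v_\mu=0$ for $\mu\ne0$, that is, $[Y,v]=0$. This proves \eqref{pivot}.

\smallskip
\emph{Step 2.} By \eqref{pivot}, $r_{ab}$ fixes $X_{\be(I,a)}$. Hence $X_{\be(I,b)}=\pm X_{\be(I,a)}$ in $\bar\kk$ for any two pivots. Choose one of these elements and call it $X_I$. We claim that $[X_T,X_I]$ lies in the span of the elements $X_{I'}$, for all $T$ and $I$.

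If $T$ contains a pivot of $I$, this follows from Lemma \ref{L:pivot}(i) and \eqref{real}. Otherwise write $T=\{x,y,z\}$, choose a pivot $a$ of $I$, and put $T'=\{a,x,y\}$. Neither $x$ nor $y$ is a pivot, so $|I\cap\{x,y\}|\ne1$. Thus
\[
s_{T'}\be(I,a)=\be(I\triangle T',a),\qquad s_{T'}\al_T=\eps_a-\eps_z .
\]
The sets $I$ and $I\triangle T'$ have opposite parities, and $z$ belongs to both or to neither. Since $z$ is not a pivot of $I$, it is a pivot of $I\triangle T'$. So $r_{T'}$ carries $[X_T,X_I]$ to $\pm[X_{az},X_{\be(I\triangle T',a)}]$, which is zero by \eqref{pivot}.

The span of the $X_I$ thus contains the generators $X_T$ and is stable under bracketing with them. It is all of $\bar\kk$.
\end{proof}

\section{The boundary intertwining equation}\label{S:intw}

\subsection{Intertwiners on the basic module}

Let $L$ be the basic module of $\mf g_9$, with highest weight vector $v_0$. It has level one, and $\mf e[t]\,v_0=0$. Since $\mf g_9$ is the sum of $\kk_9$ and the positive Borel subalgebra, we have $L=U(\kk_9)v_0$.

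\begin{defn}
Let $E$ be a $\kk_9$-module. A \emph{boundary intertwiner} with values in $E$ is a linear map $\varphi:L\to E$ such that
\begin{equation}\label{intw}
\varphi(b\,w)=b\,\varphi(w)\qquad\text{for all } b\in\kk_9,\ w\in L. \tag{BI}
\end{equation}
We call $\varphi(v_0)$ its \emph{leading component}. \fin
\end{defn}

Let $\mc N\subset U(\kk_9)$ be the annihilator of $v_0$. A vector of $E$ is a leading component precisely when it is killed by $\mc N$.

\begin{lemma}\label{L:X9}
The element $X_9$ is the leading component of a boundary intertwiner with values in $\kk_{10}$, on which $\kk_9$ acts by the adjoint action.
\end{lemma}

\begin{proof}
For $i\le8$ we have $[e_i,f_9]=0$ and $[h_i,f_9]=\delta_{i8}f_9$. So $f_9$ generates an integrable highest weight $\mf g_9$-submodule of $\mf g_{10}$. It is irreducible by \cite[Cor.~10.4]{Ka}, and we identify it with $L$ so that $v_0=f_9$. The map $w\mapsto-w-\omega(w)$ satisfies \eqref{intw} and sends $f_9$ to $X_9$.
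\end{proof}

The next identity involves only elements of $\kk_9$, so any boundary intertwiner transports it.

\begin{lemma}\label{L:FK}
Let $\be$ be a root of $\mf e$ and put $w_\be=(f_\be t^{-1})v_0$. In $L[[z]]$ we have
\begin{equation}\label{FK}
\exp\Bigl(\sum_{m\ge1}G_m(h_\be)\frac{z^m}m\Bigr)v_0=(1-z^2)\sum_{m\ge0}X_{\be,1-m}\,w_\be\,z^m .
\end{equation}
\end{lemma}

\begin{proof}
Put $A=\sum_{m\ge1}(h_\be t^{-m})z^m/m$ and $B=-\sum_{m\ge1}(h_\be t^m)z^m/m$. At level one $[h_\be t^m,h_\be t^{-m}]=2m$, so $[A,B]=-2\log(1-z^2)$. As $Bv_0=0$, the left-hand side of \eqref{FK} is
\[
e^{A+B}v_0=e^{-[A,B]/2}e^Ae^Bv_0=(1-z^2)\,e^Av_0 .
\]
The vertex operator realization of $L$ \cite{FK}, \cite[Thm.~14.8]{Ka} gives
\[
\sum_{m\ge0}(e_\be t^{1-m})\,w_\be\,z^m=e^Av_0,\qquad (f_\be t^k)\,w_\be=0\quad\text{for }k\ge-2 .
\]
Since $X_{\be,1-m}=e_\be t^{1-m}-f_\be t^{m-1}$, the lemma follows.
\end{proof}

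\subsection{Solutions in evaluation modules}

\begin{prop}\label{P:fd}
Let $E$ be a completely reducible finite-dimensional $\kk_9$-module, and let $v\in E$ be the leading component of a boundary intertwiner $\varphi$. Then $Jv=0$.
\end{prop}

\begin{proof}
Take $P$ as in Theorem \ref{T:NSS}. For $a\in P$ and $x\in\mf e$, let $x^{(a)}$ denote the action of $x$ in the copy of $\mf e$ attached to $a$. The loops $G_m(h)$ vanish at $\pm1$, so they act on $E$ as $\sum_{a\in P}(a^{-m}-a^m)h^{(a)}$.

Decompose $v=\sum_\nu v_\nu$ into joint eigenvectors of the operators $h^{(a)}$. Here $\nu=(\nu_a)_{a\in P}$ is a tuple of weights of $\mf e$. Applying $\varphi$ to \eqref{FK} gives
\begin{equation}\label{poles}
\sum_\nu\ \prod_{a\in P}\Bigl(\frac{1-az}{1-a^{-1}z}\Bigr)^{(\nu_a,\be)}v_\nu=(1-z^2)\sum_{m\ge0}X_{\be,1-m}\,\varphi(w_\be)\,z^m .
\end{equation}
As a function of $m$, the operator $X_{\be,m}$ on $E$ is a linear combination of the sequences $b^m$, where $b\in P\cup P^{-1}\cup\{\pm1\}$. The right-hand side of \eqref{poles} is therefore a rational function of $z$ with at most simple poles in $\C$.

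Suppose that $v_\nu\ne0$. If $(\nu_a,\be)>0$, then the $\nu$-component of the left-hand side has a pole of order $(\nu_a,\be)$ at $z=a$. Hence $(\nu_a,\be)\le1$ for all $a\in P$ and all roots $\be$. But every coefficient of the highest root of $E_8$ is at least $2$, so a nonzero dominant weight has inner product at least $2$ with $\theta$. Applying the Weyl group of $\mf e$, we conclude that $\nu_a=0$ for all $a$.

Thus all $G_m(h)$ kill $v$. So does $\kk_8$, because it kills $v_0$. Lemma \ref{L:J} now gives $Jv=0$.
\end{proof}

\subsection{Solutions in Hilbert spaces}

We use the following standard fact. A bounded unitary representation of a compact semisimple Lie algebra integrates to the simply connected group and has only finitely many weights. In particular, each vector generates a finite-dimensional submodule.

\begin{lemma}\label{L:irr}
Every topologically irreducible bounded unitary representation $\mc H$ of $\kk_9$ is finite-dimensional.
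\end{lemma}

\begin{proof}
Let $\mf t$ be a $*$-stable Cartan subalgebra of $\kk_8$. It has dimension $8$, so it is also a Cartan subalgebra of $\mf e$. A choice of positive roots for $(\mf e,\mf t)$ gives
\[
\kk_9=\mf n^-\oplus(\mf t\otimes\C[u])\oplus\mf n^+,\qquad(\mf n^-)^*=\mf n^+ .
\]
The bracket is $\C[u]$-bilinear. Each nonzero $\mf t$-weight space in $\mf n^\pm$ is a free $\C[u]$-module of rank one.

The space $\mc H$ has finitely many $\mf t$-weights. Let $\lambda$ be a maximal one, so that $\mf n^+\mc H_\lambda=0$. If $\mc H'\subseteq\mc H_\lambda$ is closed and invariant under $\mf t\otimes\C[u]$, then the closure of $U(\mf n^-)\mc H'$ is $\kk_9$-invariant and meets $\mc H_\lambda$ in $\mc H'$. So $\mc H_\lambda$ is irreducible under the commutative $*$-stable algebra $\mf t\otimes\C[u]$. Hence $\mc H_\lambda=\C\xi$ for a unit vector $\xi$, on which this algebra acts by a character $\chi$.

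Let $(\mathsf e,\mathsf h,\mathsf f)$ be the triple of a positive root of $\kk_8$, and put $k=\lambda(\mathsf h)$. Garland's identity \cite{Ga}, see also \cite[Lem.~1.3]{CP}, says that $(\mathsf e\otimes u)^k\,\mathsf f^{\,k+1}\xi$ is a nonzero multiple of $(\mathsf f\otimes g)\xi$, where $g\in\C[u]$ is monic of degree $k$. Since $\mathsf f^{\,k+1}\xi=0$, we get $(\mathsf f\otimes g)\xi=0$. Applying $\mathsf e\otimes u^j$ shows that $\chi(\mathsf h\otimes g\,\C[u])=0$. The coroots of $\kk_8$ span $\mf t$. Taking a product, we find a nonzero $g\in\C[u]$ with $\chi(\mf t\otimes g\,\C[u])=0$.

For a weight vector $x\in g\,\mf n^-$ we have $x^*\xi=0$ and $[x^*,x]\in\mf t\otimes g\,\C[u]$. Therefore $\|x\xi\|^2=\chi([x^*,x])=0$. So the ideal $g\,\kk_9$ kills $\xi$, and hence the dense subspace $U(\kk_9)\xi=U(\mf n^-)\xi$. This subspace is finite-dimensional, because $\mf n^-/g\,\mf n^-$ is finite-dimensional and only finitely many weights occur.
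\end{proof}

\begin{prop}\label{P:bdd}
Let $\mc H$ be a bounded unitary representation of $\kk_9$, and let $v\in\mc H$ be the leading component of a boundary intertwiner. Then $Jv=0$.
\end{prop}

\begin{proof}
We may assume that $\|v\|=1$. Let $\mc A$ be the unital $C^*$-algebra generated by the image of $\kk_9$. Let $\mc F$ be the set of states $\psi$ of $\mc A$ such that $\psi(x^*x)=0$ for all $x\in\mc N$. It is a weak-$*$ closed face of the state space, and it contains the vector state of $v$. By the Krein-Milman theorem, $\mc F$ is the closed convex hull of the pure states it contains.

Let $\psi\in\mc F$ be pure. Its GNS representation is irreducible, hence finite-dimensional by Lemma \ref{L:irr}. The cyclic vector is killed by $\mc N$, so by Proposition \ref{P:fd} it is killed by $J$. Thus $\psi(x^*x)=0$ for all $x\in J$. This property passes to all of $\mc F$, and in particular to the vector state of $v$.
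\end{proof}

\section{Classification of bounded unitary representations}\label{S:main}

\subsection{The main results}

\begin{thrm}\label{T:main}
Let $n\ge10$ and let $\rho$ be a representation of $\kk_n$. Suppose that one of the following holds:
\begin{enumerate}
\item $\rho$ is finite-dimensional, and its restriction to $\kk_9$ is completely reducible;
\item $\rho$ is bounded unitary.
\end{enumerate}
Then $\rho$ factors through $\sigma:\kk_n\to\mf s_n$.
\end{thrm}

Since $\sigma(K(E_n))$ is compact and semisimple, the theorem gives the following complete answers.

\begin{crl}
Let $n\ge10$.
\begin{enumerate}
\item The bounded unitary representations of $K(E_n)$ are exactly the Hilbert sums of irreducible finite-dimensional $\mf s_n$-modules in which finitely many isomorphism classes occur.
\item The finite-dimensional compact quotients of $K(E_n)$ are exactly the quotients of $\sigma(K(E_n))$. The only nonzero one is $\mf{so}(32)$ for $n=10$, and $\mf{su}(32)$ for $n=11$.
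\item For a finite-dimensional $\kk_n$-module the following are equivalent: it is unitarizable; it is completely reducible over $\kk_9$; it factors through $\mf s_n$.
\end{enumerate}
\end{crl}

\subsection{Proof of Theorem \ref{T:main}}

It remains to pass from the vanishing of $[J,X_9]$ to the vanishing of $J$.

\begin{lemma}\label{L:ideal}
If $\rho$ is a representation of $\kk_{10}$ with $[\rho(J),\rho(X_9)]=0$, then $\rho(J)=0$.
\end{lemma}

\begin{proof}
The subspace $\rho(J)$ is normalized by $\rho(\kk_9)$ and by $\rho(X_9)$, so it is an ideal of $\rho(\kk_{10})$. Its centralizer in $\rho(\kk_{10})$ is then also an ideal, and it contains $\rho(X_9)$. The diagram is connected, so by \eqref{Berman} this ideal contains every $\rho(X_i)$ with $i\le9$. Hence $\rho(J)=\rho([\kk_8,J])=0$.
\end{proof}

By Lemma \ref{L:J} and Theorem \ref{T:pres}, it suffices to prove that $\rho(J)=0$. For this we may restrict $\rho$ to $\kk_{10}$.

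\smallskip
\emph{Case (i).} Let $E$ be the space of $\rho$. By Theorem \ref{T:NSS}, $\kk_9$ acts on $E$ through a semisimple Lie algebra. So the $\kk_9$-module $\End(E)$ is completely reducible. By Lemma \ref{L:X9}, $\rho(X_9)$ is the leading component of a boundary intertwiner with values in $\End(E)$. Proposition \ref{P:fd} gives $[\rho(J),\rho(X_9)]=0$, and Lemma \ref{L:ideal} applies.

\smallskip
\emph{Case (ii).} Let $\mc A_9\subseteq\mc A_{10}$ be the unital $C^*$-algebras generated by $\rho(\kk_9)$ and $\rho(\kk_{10})$. It is enough to show that $J$ acts as zero in every irreducible representation $E$ of $\mc A_9$. By Lemma \ref{L:irr}, $E$ is finite-dimensional. By \cite[Prop.~2.10.2]{Di}, there is a representation $\mc H$ of $\mc A_{10}$ whose restriction to $\mc A_9$ contains $E$. Let $\mc H_{\rm f}\supseteq E$ be the sum of all finite-dimensional $\kk_9$-submodules of $\mc H$.

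Let $E'$ be one of these submodules. With the Hilbert-Schmidt norm, $\Hom(E',\mc H)$ is a bounded unitary representation of $\kk_9$. Restriction of operators to $E'$ is a $\kk_9$-equivariant map $\kk_{10}\to\Hom(E',\mc H)$. So by Lemma \ref{L:X9}, the vector $v=X_9|_{E'}$ is the leading component of a boundary intertwiner. Proposition \ref{P:bdd} gives $Jv=0$, which says that $[J,X_9]$ vanishes on $E'$.

As $J$ is an ideal, it kills $M=U(\kk_9)v$. The closure of $M$ is thus a bounded unitary representation of $\kk_9/J\cong\kk_8\oplus\kk_8$, and so $M$ is finite-dimensional. The image of the evaluation map $M\otimes E'\to\mc H$ is a finite-dimensional $\kk_9$-submodule containing $X_9E'$.

We have shown that $\mc H_{\rm f}$ is a $\kk_{10}$-module on which $[J,X_9]$ acts as zero. By Lemma \ref{L:ideal}, $J$ acts as zero on $\mc H_{\rm f}$, and hence on $E$. \qed

\section{Outlook and applications}\label{S:out}

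\subsection{Homomorphisms to compact groups}

The spin cover $\mathrm{Spin}(E_n)$ of the maximal compact subgroup was introduced in \cite{GHKW}. It is generated by one-parameter subgroups $x_i(s)$, subject to two kinds of relations. For non-adjacent nodes the subgroups commute. For adjacent nodes $i,j$ they satisfy all relations that hold between $\exp(sX_i)$ and $\exp(sX_j)$ in $\mathrm{SU}(2)$, where $X_i,X_j$ generate $\mf{su}(2)$ and obey \eqref{Berman}.

Let $\mc S_n$ be the simply connected compact group with Lie algebra $\sigma(K(E_n))$. The assignment $x_i(s)\mapsto\exp(s\,\sigma(X_i))$ defines a surjective homomorphism $\mathrm{Spin}(E_n)\to\mc S_n$.

\begin{crl}
Let $n\ge10$. Every homomorphism from the abstract group $\mathrm{Spin}(E_n)$ to a compact Hausdorff group factors through a continuous homomorphism of $\mc S_n$. In other words, $\mc S_n$ is its Bohr compactification. For $n=10$ this group is $\mathrm{Spin}(32)$.
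\end{crl}

\begin{proof}
By the Peter-Weyl theorem it suffices to treat a homomorphism to $\mathrm U(N)$. Every abstract homomorphism $\mathrm{SU}(2)\to\mathrm U(N)$ is continuous \cite{vdW}. So each $x_i(s)$ maps to $\exp(sY_i)$, where the $Y_i$ are skew-adjoint and satisfy \eqref{Berman}. By Theorem \ref{T:main} they define a representation of $\sigma(K(E_n))$, which integrates to $\mc S_n$.
\end{proof}

\subsection{Representations of the Weyl group}

The passage from Weyl group modules to $\kk_n$-modules used below is taken from \cite{LK1}, where the underlying observation is credited to Levy.

\begin{crl}
Let $n\ge10$ and let $\eta$ be a unitary representation of the Weyl group of type $E_n$. Suppose that no two adjacent simple reflections have a common eigenvector with eigenvalue $-1$. Then $\eta$ has finite image.
\end{crl}

\begin{proof}
For a real root $\be$ put $b_\be=\eta(s_\be)-\frac12$. For adjacent $i,j$, the sign representation of $\langle s_i,s_j\rangle$ does not occur in $\eta$. Expanding its projector gives $b_\be b_{\be'}+b_{\be'}b_\be=b_{s_\be\be'}$ for any two non-proportional roots $\be,\be'$ in the span of $\al_i,\al_j$. Let $\Cl_n$ act on a faithful unitary module. It follows that $\rho(X_i)=b_{\al_i}\otimes2\sigma(X_i)$ satisfies \eqref{Berman}, and $\rho$ is bounded unitary.

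Checking the two eigenspaces of $\eta(s_i)$, we find
\[
\exp\bigl(\tfrac\pi2\rho(X_i)\bigr)=\eta(s_i)\otimes\exp\bigl(\tfrac\pi2\sigma(X_i)\bigr).
\]
The elements $\exp(\frac\pi2\sigma(X_i))\in\mc S_n$ permute the finite spanning set $\{\pm\Gamma_I\}$ of $\mf s_n$, and $\mc S_n$ has finite centre. So they generate a finite group. By Theorem \ref{T:main}, the left-hand sides generate a finite group too. The same is then true of the $\eta(s_i)$.
\end{proof}

\subsection{Other diagrams}

\begin{rmk}
Theorem \ref{T:main} fails for $n=9$. Evaluation at $a\ne\pm1$ with $|a|=1$ maps $K(E_9)$ onto the compact form of $E_8$. It also fails for the hyperbolic diagram $D_8^{++}$. Two leaves of that diagram have the same neighbour, and identifying their generators gives a surjection onto $K(E_9)$. \fin
\end{rmk}

For other overextended simply-laced diagrams, the proof of Proposition \ref{P:fd} only shows that the weights at generic points are minuscule or zero. We do not know the compact quotients for $E_6^{++}$ or $E_7^{++}$. It would also be interesting to carry out the argument for the quantum coideal subalgebras of \cite{RV} with $q\ne1$, where \eqref{intw} has a direct analogue.

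\begin{thebibliography}{GHKW}

\bibitem[Al]{Al} D. Allcock, \emph{Congruence subgroups and Enriques surface automorphism groups}. J. London Math. Soc. \textbf{98} (2018), 1--11.

\bibitem[Be]{Be} S. Berman, \emph{On generators and relations for certain involutory subalgebras of Kac-Moody Lie algebras}. Comm. Algebra \textbf{17} (1989), 3165--3185.

\bibitem[BHP]{BHP} S. de Buyl, M. Henneaux, L. Paulot, \emph{Extended $E_8$ invariance of 11-dimensional supergravity}. JHEP \textbf{02} (2006), 056.

\bibitem[CP]{CP} V. Chari, A. Pressley, \emph{Weyl modules for classical and quantum affine algebras}. Represent. Theory \textbf{5} (2001), 191--223.

\bibitem[DeMk]{DeMk} G. Delius, N. MacKay, \emph{Quantum group symmetry in sine-Gordon and affine Toda field theories on the half-line}. Comm. Math. Phys. \textbf{233} (2003), 173--190.

\bibitem[Di]{Di} J. Dixmier, \emph{$C^*$-algebras}. North-Holland, 1977.

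\bibitem[DKN]{DKN} T. Damour, A. Kleinschmidt, H. Nicolai, \emph{$K(E_{10})$, supergravity and fermions}. JHEP \textbf{08} (2006), 046.

\bibitem[FK]{FK} I. Frenkel, V. Kac, \emph{Basic representations of affine Lie algebras and dual resonance models}. Invent. Math. \textbf{62} (1980), 23--66.

\bibitem[Ga]{Ga} H. Garland, \emph{The arithmetic theory of loop algebras}. J. Algebra \textbf{53} (1978), 480--551.

\bibitem[GHKW]{GHKW} D. Ghatei, M. Horn, R. K\"ohl, S. Wei\ss, \emph{Spin covers of maximal compact subgroups of Kac-Moody groups and spin-extended Weyl groups}. J. Group Theory \textbf{20} (2017), 401--504.

\bibitem[HKL]{HKL} G. Hainke, R. K\"ohl, P. Levy, \emph{Generalized spin representations}, with an appendix by M. Horn and R. K\"ohl. M\"unster J. Math. \textbf{8} (2015), 181--210.

\bibitem[JN]{JN} B. Janssens, K.-H. Neeb, \emph{Norm continuous unitary representations of Lie algebras of smooth sections}. Int. Math. Res. Not. (2015), 9081--9137.

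\bibitem[Ka]{Ka} V. Kac, \emph{Infinite dimensional Lie algebras}. 3rd ed., Cambridge University Press, 1990.

\bibitem[KKLN]{KKLN} A. Kleinschmidt, R. K\"ohl, R. Lautenbacher, H. Nicolai, \emph{Representations of involutory subalgebras of affine Kac-Moody algebras}. Comm. Math. Phys. \textbf{392} (2022), 89--123.

\bibitem[KN]{KN} A. Kleinschmidt, H. Nicolai, \emph{On higher spin realizations of $K(E_{10})$}. JHEP \textbf{08} (2013), 041.

\bibitem[KNV]{KNV} A. Kleinschmidt, H. Nicolai, A. Vigan\`o, \emph{On spinorial representations of involutory subalgebras of Kac-Moody algebras}. \texttt{arXiv:1811.11659}.

\bibitem[Ko]{Ko} B. K\"onig, \emph{$\kk$-structure of basic representation of affine algebras}. \texttt{arXiv:2407.12748}.

\bibitem[LK1]{LK1} R. Lautenbacher, R. K\"ohl, \emph{Extending generalized spin representations}. J. Lie Theory \textbf{28} (2018), 915--940.

\bibitem[LK2]{LK2} \bysame, \emph{Higher spin representations of maximal compact subalgebras of simply laced Kac-Moody algebras}. M\"unster J. Math. \textbf{18} (2025), 39--83.

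\bibitem[NSS]{NSS} E. Neher, A. Savage, P. Senesi, \emph{Irreducible finite-dimensional representations of equivariant map algebras}. Trans. Amer. Math. Soc. \textbf{364} (2012), 2619--2646.

\bibitem[RV]{RV} V. Regelskis, B. Vlaar, \emph{Reflection matrices, coideal subalgebras and generalized Satake diagrams of affine type}. \texttt{arXiv:1602.08471}.

\bibitem[TK]{TK} A. Tsuchiya, Y. Kanie, \emph{Vertex operators in conformal field theory on $\mathbb P^1$ and monodromy representations of braid group}. Adv. Stud. Pure Math. \textbf{16} (1988), 297--372.

\bibitem[vdW]{vdW} B. L. van der Waerden, \emph{Stetigkeitss\"atze f\"ur halbeinfache Liesche Gruppen}. Math. Z. \textbf{36} (1933), 780--786.

\end{thebibliography}

\end{document}
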